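\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PN}{({\mathcal N})}
\newcommand{\K}{{\mathcal K}}
\newcommand{\vt}{\,\overline{\otimes}\,}

\begin{document}
\title{The injective envelope of a von Neumann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An injective von Neumann algebra is its own injective envelope. We show
that for algebras with separable predual this is the only way in which
the envelope can be a von Neumann algebra. Indeed the envelope of a
noninjective factor has no normal states. The main step is a fixed point
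theorem valid in all types: if normal states of $M$ have only normal
extensions to a larger von Neumann algebra, then there is a normal
conditional expectation onto $M$. For factors of type III$_\lambda$,
$0<\lambda\le 1$, we deduce the counterpart of Popa's characterization
of finite index.
\end{abstract}
\maketitle

\section{Introduction and notation}

Every $C^*$-algebra $A$ lies in a smallest injective $C^*$-algebra,
Hamana's injective envelope $I(A)$ \cite{Ham1}. In view of the role of
injectivity for von Neumann algebras, one would like to know when the
injective envelope of a von Neumann algebra $M$ is again a von Neumann
algebra. We solve this problem for $M$ with separable predual. It happens
only if $M$ is injective already. More precisely, $I(M)$ is the direct
sum of the injective part of $M$ and an algebra with no normal states.

For norm separable $A$ the corresponding problem was solved by Argerami
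and Farenick \cite{AF}, following work of Wright \cite{Wr} and Hamana
\cite{Ham1,Ham2} on `wild' factors. Their results say nothing about an
infinite dimensional von Neumann algebra, which is never norm separable,
and we have not found an answer for these in the literature. The other
closely related work is that of Pop \cite{Pop} and Popa \cite{Popa}. Popa
proved that an inclusion of separable II$_1$ factors has finite index if
and only if normal states of the smaller factor have only normal
extensions. There the trace supplies a conditional expectation from the
outset. We have neither a trace nor an expectation, and our main task is
to produce the latter.

Our last step resembles an argument of Blecher and Kaneda \cite{BK}. In the proof of
their Theorem 2.4 they construct module maps on an injective envelope,
and then use the minimality of the envelope to identify these maps, and
with them the envelope itself. We do this with two module maps. A
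singular extension of a normal state yields a module map with a kernel,
which minimality forbids. The absence of singular extensions yields a
module map back onto $M$, and minimality forces this to be the identity.

In \S 2 we construct the second of these maps (Theorem \ref{expect}),
and obtain a type III version of Popa's theorem (Corollary \ref{index}).
The real difficulty is in type III$_1$. There we tensor with an
Araki--Woods factor, as Marrakchi does in \cite{Mar}, and work in narrow
spectral intervals of the modular operator, as Haagerup does in
\cite{Haa2}. A linear estimate (Lemma \ref{lip}) allows us to add up the
errors from these intervals. We do not need the recent solution of the
bicentralizer problem \cite{HM}. In \S 3 we treat the injective envelope
(Theorem \ref{main}), and give two examples marking the limits of the
method.

We now fix notation and collect some background. Inclusions are unital,
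and `u.c.p.' means unital completely positive. An extension
$A\subset Q$ of $C^*$-algebras is {\em essential} if every u.c.p.\ map on
$Q$ which is completely isometric on $A$ is completely isometric. The
algebra $I(A)$ is the unique injective essential extension of $A$, and it
is monotone complete \cite{Ham1}. A state on a monotone complete algebra
is {\em normal} if it preserves suprema of bounded increasing nets. The
following facts go back to Hamana, but they are quickly proved.

\begin{lemma} \label{ess}
Let $Q$ be an essential extension of a von Neumann algebra $M$.
\begin{itemize}
\item[(1)] A central projection $z$ of $M$ is central in $Q$, and $Qz$
is an essential extension of $Mz$.
\item[(2)] The supremum in $M$ of a bounded increasing net is also its
supremum in $Q$.
\item[(3)] Every central projection $q$ of $Q$ belongs to $M$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The map $a\mapsto zaz+(1-z)a(1-z)$ fixes $M$, so it is 1-1. Thus
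$zQ(1-z)=0$. For the second assertion, given $\Phi$ on $Qz$ consider
$a\mapsto\Phi(az)\oplus a(1-z)$.

(2) Extend a faithful normal representation of $M$ to a u.c.p.\ map
$\Phi$ on $Q$. This is an order embedding. If $x_\alpha\uparrow x$ in $M$
and $y\in Q$ majorizes each $x_\alpha$, then $\Phi(y)\ge\Phi(x)$, and so
$y\ge x$.

(3) Let $z$ be the supremum in $M$ of an increasing approximate identity
for the ideal $\{x\in M: xq=0\}$. Then $z$ is a central projection, and
$z\le 1-q$ by (2), so that this ideal is $Mz$. The homomorphism
$a\mapsto a(q+z)$ is 1-1 on $M$, hence on $Q$. Thus $q=1-z$.
\end{proof}

For von Neumann algebras our general reference is \cite{Tak}. We regard
the standard form $L^2(Q)$ as a $Q$-bimodule \cite{Haa1}, and write
$\rho^{1/2}$ for the vector of the positive cone which represents
$\rho\in Q_*^+$. If $u$ is unitary and $u\rho u^*=\rho(u^*\cdot u)$, then
$(u\rho u^*)^{1/2}=u\rho^{1/2}u^*$. We will often use the
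Powers--St{\o}rmer inequality
$\|\rho^{1/2}-\mu^{1/2}\|^2\le\|\rho-\mu\|$. If $\rho$ is a faithful state
with modular operator $\Delta$, then
$\rho^{1/2}x=\Delta^{1/2}x\rho^{1/2}$ for $x\in Q$.

We shall also need some structure theory. A properly infinite von Neumann
algebra with separable predual is the direct sum of two algebras $M$
(either may be zero), one of each of the following kinds.
\begin{itemize}
\item[(I)] $M$ is generated by a properly infinite semifinite von Neumann
subalgebra $M_0$, which is the range of a faithful normal conditional
expectation, together with a unitary $v$ such that $vM_0v^*=M_0$.
\item[(II)] $M$ is properly infinite, and
$\inf_u\|u\omega u^*-\omega'\|=0$ for any faithful normal states
$\omega,\omega'$ which agree on the center, the infimum being over the
unitaries of $M$.
\end{itemize}
Properly infinite semifinite algebras are trivially of the first kind.
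Factors of type III$_\lambda$ with $0\le\lambda<1$ are of the first kind
by Connes' discrete decomposition \cite{Con}, and factors of type III$_1$
are of the second kind by the Connes--St{\o}rmer theorem \cite{CS}. The
general statement follows from these by central decomposition and
measurable choice (see \cite{Sut}). This last step is not needed by a
reader who is interested only in factors.

\section{Normal extensions and conditional expectations}

In this section $M$ is a von Neumann algebra with separable predual, and
is a von Neumann subalgebra of an arbitrary von Neumann algebra $Q$. We
say that $M\subset Q$ has {\em property} $\PN$ if every state of $Q$
which is normal on $M$ is normal. By considering singular parts, this
says that no nonzero singular positive functional on $Q$ is normal on
$M$.

Property $\PN$ clearly passes to $Mp\subset pQp$, for a projection
$p\in M'\cap Q$. It also passes to
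$M\vt B(\ell^2)\subset Q\vt B(\ell^2)$. For if $\rho\ge0$ is singular on
the larger algebra and normal on the smaller, then
$\rho(\,\cdot\otimes e_{kk})=0$ for each $k$ by $\PN$, and so
$\rho(1)=\sum_k\rho(1\otimes e_{kk})=0$.

For a faithful normal state $\omega$ on $M$, let $S(\omega)$ be the
(nonempty) set of normal states of $Q$ extending $\omega$, and set
$$\gamma(\omega)={\rm dist}\big(0,\ {\rm co}\{\rho^{1/2}:\rho\in
S(\omega)\}\big),$$
the distance being taken in $L^2(Q)$. Note that
$\gamma(u\omega u^*)=\gamma(\omega)$ for unitaries $u\in M$.

\begin{lemma} \label{gam}
Let $\omega,\omega'$ be faithful normal states on $M$.
\begin{itemize}
\item[(1)] For each $\rho\in S(\omega)$ there is a $\rho'\in S(\omega')$
with
$$\|\rho^{1/2}-(\rho')^{1/2}\|\le
\big(2\|\omega^{1/2}-(\omega')^{1/2}\|\big)^{1/2}.$$
In particular $\gamma$ is norm continuous.
\item[(2)] If $\PN$ holds then $\gamma(\omega)>0$.
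\end{itemize}
\end{lemma}

\begin{proof}
(1) The map $x\omega^{1/2}\mapsto x\rho^{1/2}$ extends to an isometry
$V:L^2(M)\to L^2(Q)$ of left $M$-modules. Let $\rho'$ be the vector state
of $V(\omega')^{1/2}$. It extends $\omega'$, and
$\|\rho-\rho'\|\le2\|\omega^{1/2}-(\omega')^{1/2}\|$. Now apply the
Powers--St{\o}rmer inequality.

(2) By $\PN$ the set $S(\omega)$ consists of all the state extensions of
$\omega$, so that it is weakly compact in $Q_*$. Akemann's criterion
\cite[III.5.4]{Tak} gives a normal state $\mu$ on $Q$ with the following
property. For each $\epsilon>0$ there is a $\delta>0$ such that, for
projections $p\in Q$,
\begin{equation} \label{ui}
\mu(p)<\delta\quad\Longrightarrow\quad\rho(p)<\epsilon
\ \text{ for all }\rho\in S(\omega).
\end{equation}
Take $\epsilon=1/2$ and $\delta\le1/2$. Then
$\rho(p)-\mu(p)\le1-\delta$ for all $p$, and so
$\|\rho-\mu\|\le2-2\delta$. Hence
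$\langle\rho^{1/2},\mu^{1/2}\rangle\ge\delta$ for all
$\rho\in S(\omega)$, and $\gamma(\omega)\ge\delta$.
\end{proof}

For algebras of the first kind a familiar averaging argument now
suffices.

\begin{proposition} \label{disc}
If $M\subset Q$ has property $\PN$ and $M$ is as in {\rm (I)}, then there
is a nonzero completely positive $M$-bimodule map $Q\to M$.
\end{proposition}

\begin{proof}
Write $M_0=F\vt B(\ell^2)$, where $F$ has a faithful normal tracial state
$\tau$. Let $\phi$ be a faithful normal state on $B(\ell^2)$ with
diagonal density, let $\omega$ be the composition of $\tau\otimes\phi$
with the expectation onto $M_0$, and put $\xi=\omega^{1/2}$. Then
$D=F\vt\ell^\infty$ lies in the centralizer of $\omega$, so that it
commutes with $\xi$.

Fix $\rho\in S(\omega)$, and let $\theta$ be the element of least norm in
the closed convex hull of the vectors $u\rho^{1/2}u^*$, for unitaries
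$u\in D$. It commutes with $D$ by uniqueness. Since
$u\rho u^*\in S(\omega)$, we have $\|\theta\|\ge\gamma(\omega)>0$, and
$\|x\theta\|\le\|x\xi\|$ for $x\in M$. Thus $L(x\xi)=x\theta$ defines a
nonzero $M$-$D$-bimodule contraction $L^2(M)\to L^2(Q)$. Choose $k$ with
$\theta e_{kk}\ne0$, and set
$$T\zeta=\sum_j L(\zeta e_{jk})\,e_{kj},\qquad\zeta\in L^2(M).$$
The terms are orthogonal, and $T$ is a contraction. It commutes with the
left action of $M$, and with the right actions of $F$ and of the matrix
units. So $T$ is an $M$-$M_0$-bimodule map, and
$T(\xi e_{kk})=\theta e_{kk}\ne0$.

The maps $T_n\zeta=T(\zeta v^n)v^{-n}$, for $n\in\Z$, are also
$M$-$M_0$-bimodule maps. Their common kernel is in addition invariant
under right multiplication by $v^{\pm1}$. It is therefore
$(1-z)L^2(M)$ for a nonzero central projection $z\in M$. Let $W$ be the
partial isometry in the polar decomposition of
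$$(2^{-|n|}T_n)_n:L^2(M)\to L^2(Q)\otimes\ell^2(\Z).$$
Then $a\mapsto W^*(a\otimes1)W$ is a completely positive $M$-bimodule map
$Q\to B(L^2(M))$, which takes $1$ to $z$, and whose range commutes with
the right action of $M_0$. The maps with these properties form a convex
set, compact in the point-weak* topology, which is invariant under
conjugation by the right action of $v$. By the Markov--Kakutani theorem
one of them is fixed. Its range commutes with the right action of $M$,
and so lies in $M$.
\end{proof}

In type III$_1$ the centralizer of a state may be trivial, and we must
average over unitaries which only nearly fix $\omega^{1/2}$. The next
lemma turns such an average into a linear estimate.

\begin{lemma} \label{lip}
Let a group $G$ act unitarily on Hilbert spaces $H_1$ and $H_2$, with
unit vectors $\eta\in H_1$ and $\xi\in H_2$. Suppose that $(0,\xi)$ is
not in the closed convex hull $\K$ of $\{(g\eta,g\xi):g\in G\}$. Then
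there are a nonzero $\theta\in H_1$ and a constant $C$ such that
$$\|g\theta-\theta\|\le C\,\|g\xi-\xi\|,\qquad g\in G.$$
\end{lemma}

\begin{proof}
Let $d$ be the distance from $(0,\xi)$ to $\K$, and fix $t>d^{-2}$. Let
$(\theta,\zeta)$ minimize $\|\theta\|^2+t\|\zeta-\xi\|^2$ over $\K$. The
minimum is at most $1$, since $(\eta,\xi)\in\K$. Hence
$\|\zeta-\xi\|<d$, and so $\theta\ne0$. As $(g\theta,g\zeta)\in\K$,
minimality gives
$${\rm Re}\langle g\theta-\theta,\theta\rangle
+t\,{\rm Re}\langle g\zeta-\zeta,\zeta-\xi\rangle\ge0.$$
Add to this the same inequality for $g^{-1}$, and use
$g+g^{-1}-2=-(1-g)^*(1-g)$. We obtain
$$\|(1-g)\theta\|^2\le t\big({\rm Re}\langle(1-g)\zeta,(1-g)\xi\rangle
-\|(1-g)\zeta\|^2\big)\le\tfrac t4\,\|(1-g)\xi\|^2 .\qedhere$$
\end{proof}

\begin{proposition} \label{cont}
If $M\subset Q$ has property $\PN$ and $M$ is as in {\rm (II)}, then
there is a nonzero completely positive $M$-bimodule map $Q\to M$.
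\end{proposition}

\begin{proof}
Fix a faithful normal state $\omega$ on $M$ and $\rho\in S(\omega)$. Let
$\phi_k$ be the state on the $2\times2$ matrices with density
${\rm diag}(p_k,q_k)$, where $p_k,q_k>0$ are chosen so that each positive
rational occurs infinitely often as $(p_k/q_k)^{1/2}$. Let $B_n$ be the
tensor product of the first $n$ of these matrix algebras, with state
$\psi_n=\phi_1\otimes\cdots\otimes\phi_n$. Let $K$ be the infinite tensor
product of their standard forms along the vector
$\kappa=\otimes_k\phi_k^{1/2}$. Each $B_n$ acts on $K$ on both sides.

We first observe that, for the inclusion
$M\otimes B_n\subset Q\otimes B_n$,
\begin{equation} \label{stab}
\gamma(\omega\otimes\psi_n)=\gamma(\omega).
\end{equation}
Indeed choose isometries $r_1,\dots,r_{2^n}\in M$ with
$\sum_i r_ir_i^*=1$. The map $[a_{ij}]\mapsto\sum r_ia_{ij}r_j^*$ is an
isomorphism of this inclusion onto $M\subset Q$. It carries
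$\omega\otimes\psi_n$ to a faithful normal state which agrees with
$\omega$ on the center of $M$. So (\ref{stab}) follows from (II), since
$\gamma$ is continuous and unitarily invariant.

Let $G$ be the union of the unitary groups of the algebras
$M\otimes B_n$. It acts by conjugation on $H_1=L^2(Q)\otimes K$ and on
$H_2=L^2(M)\otimes K$. Put $\eta=\rho^{1/2}\otimes\kappa$ and
$\xi=\omega^{1/2}\otimes\kappa$. Consider a convex combination
$$(\eta',\xi')=\sum_it_i\,(u_i\eta u_i^*,\,u_i\xi u_i^*),$$
with all $u_i$ unitaries in $M\otimes B_n$, and let
$d_i=\|u_i\xi u_i^*-\xi\|$. Then
$$\sum_it_id_i^2=2\,{\rm Re}\langle\xi-\xi',\xi\rangle\le2\|\xi'-\xi\|.$$
The state $u_i(\rho\otimes\psi_n)u_i^*$ extends
$u_i(\omega\otimes\psi_n)u_i^*$. By Lemma \ref{gam} (1), its square root
is within $(2d_i)^{1/2}$ of the square root of a member of
$S(\omega\otimes\psi_n)$. Hence by (\ref{stab}) and Jensen's inequality,
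$$\|\eta'\|\ge\gamma(\omega)-\sum_it_i(2d_i)^{1/2}
\ge\gamma(\omega)-2\|\xi'-\xi\|^{1/4}.$$
This inequality persists on the closed convex hull. Since
$\gamma(\omega)>0$, Lemma \ref{lip} applies. It gives a nonzero
$\theta\in H_1$ and a constant $C_0$ with
$\|u\theta u^*-\theta\|\le C_0\|u\xi u^*-\xi\|$ for all $u\in G$.

Taking $u=e^{ith}$ and differentiating at $t=0$, we get
$\|h\theta-\theta h\|\le C_0\|h\xi-\xi h\|$ for selfadjoint
$h\in M\otimes B_n$. For arbitrary $h$ we have
$\|h^*\xi-\xi h^*\|=\|h\xi-\xi h\|$, by applying the modular conjugation.
So the same estimate holds for all $h$, with constant $C=2C_0$.

Now fix $x\in M$, and let $h_k=x\otimes e_{12}$, with $e_{12}$ in the
$k$th matrix algebra. We have $e_{12}\phi_k^{1/2}=q_k^{1/2}e_{12}$ and
$\phi_k^{1/2}e_{12}=p_k^{1/2}e_{12}$. Therefore, for any $\zeta$ in $H_1$
or $H_2$,
$$\|h_k\zeta-\zeta h_k\|-\|q_k^{1/2}x\zeta-p_k^{1/2}\zeta x\|\to0
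\qquad(k\to\infty).$$
Indeed the difference is eventually zero if $\zeta$ involves only
finitely many of the matrix algebras, and such vectors are dense. Letting
$k\to\infty$ with $(p_k/q_k)^{1/2}=s$ fixed, we conclude that
\begin{equation} \label{alls}
\|x\theta-s\,\theta x\|\le C\,\|x\omega^{1/2}-s\,\omega^{1/2}x\|,
\qquad x\in M,
\end{equation}
for all rational $s>0$, and hence for all $s>0$.

Letting $s\to0$ and $s\to\infty$ in (\ref{alls}), we see that
$$L(x\omega^{1/2})=x\theta,\qquad R(\omega^{1/2}x)=\theta x$$
define operators $L,R:L^2(M)\to H_1$ of norm at most $C$. They are a left
and a right $M$-module map respectively. We claim that $L=R$. Let
$\Delta$ be the modular operator of $\omega$. Since $M\omega^{1/2}$ is a
core for $\Delta^{1/2}$, (\ref{alls}) says that
$$\|(L-sR\Delta^{1/2})\zeta\|\le C\,\|(1-s\Delta^{1/2})\zeta\|,
\qquad\zeta\in{\rm Dom}\,\Delta^{1/2}.$$
Write $P(J)$ for the spectral projection of $\log\Delta^{1/2}$
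corresponding to an interval $J=[r,r+l)$. With $s=e^{-r}$ we have
$\|(1-s\Delta^{1/2})P(J)\|\le e^l-1$. Since
$L-R=(L-sR\Delta^{1/2})-R(1-s\Delta^{1/2})$ on the range of $P(J)$, it
follows that
$$\|(L-R)P(J)\|\le2C(e^l-1).$$
Apply this to each of $m$ equal subintervals of $J$. By the
Cauchy--Schwarz inequality,
$$\|(L-R)P(J)\|\le2C\sqrt m\,(e^{l/m}-1)\to0\qquad(m\to\infty).$$
As $J$ is arbitrary, $L=R$.

Thus $L$ is a nonzero $M$-bimodule map. The completely positive map
$a\mapsto L^*(a\otimes1)L$ on $Q$ is then a nonzero $M$-bimodule map. Its
range commutes with the right action of $M$, and so lies in $M$.
\end{proof}

\begin{theorem} \label{expect}
Let $M$ be a von Neumann subalgebra of $Q$, with $M_*$ separable. If
every state of $Q$ which is normal on $M$ is normal, then there is a
normal conditional expectation from $Q$ onto $M$.
\end{theorem}

\begin{proof}
We may assume that $M$ is properly infinite, by tensoring with
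$B(\ell^2)$ and afterwards compressing by $1\otimes e_{11}$. Every
nonzero central projection of $M$ majorizes a nonzero central $z$ with
$Mz$ as in (I) or (II). Apply Proposition \ref{disc} or \ref{cont} to
$Mz\subset zQz$, and compose with $a\mapsto zaz$. This gives a nonzero
completely positive $M$-bimodule map $\Psi:Q\to Mz$. The element
$\Psi(1)$ is central in $M$, so after multiplying by a suitable positive
central element we may suppose that it is a nonzero projection.

Take a maximal family of such maps $\Psi_i$ with the projections
$\Psi_i(1)$ mutually orthogonal. These projections sum to $1$ by what we
have just shown, and so $E=\sum_i\Psi_i$ is a conditional expectation
onto $M$. By $\PN$, $\omega\circ E$ is normal for every normal state
$\omega$ of $M$. That is, $E$ is normal.
\end{proof}

As usual we say that $M\subset Q$ has {\em finite index} if there are a
normal conditional expectation $E:Q\to M$ and a $\delta>0$ with
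$E(a)\ge\delta a$ for all $a\in Q_+$. Note that in the next result no
expectation is assumed to exist.

\begin{corollary} \label{index}
Let $M$ be a factor of type {\rm III}$_\lambda$, $0<\lambda\le1$, with
separable predual. Then $M\subset Q$ has property $\PN$ if and only if it
has finite index.
\end{corollary}

\begin{proof}
If the index is finite then any state $\rho$ of $Q$ satisfies
$\rho\le\delta^{-1}\rho\circ E$, which gives $\PN$.

Conversely, assume $\PN$, and fix a faithful normal state $\omega$ on
$M$. The support of a normal expectation onto $M$ lies in $M'\cap Q$.
Take a maximal family of normal expectations $E_i$ with mutually
orthogonal supports $p_i$. Then $\sum p_i=1$, for otherwise Theorem
\ref{expect} would apply to $Mp\subset pQp$, where $p=1-\sum p_i$. The
family is finite, since a weak* cluster point of infinitely many of the
states $\omega\circ E_i$ would vanish on every $p_j$, contradicting
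$\PN$. The average $E$ of the $E_i$ is a faithful normal expectation.
Since $\omega\circ E$ is faithful, (\ref{ui}) holds with
$\mu=\omega\circ E$.

By \cite{CS,CHS}, the unitary orbits of any two normal states of $M$ are
at distance at most $2(1-\lambda^{1/2})/(1+\lambda^{1/2})<2$. So there is
a $c>0$ such that every normal state of $M$ has a unitary conjugate
$\omega'$ with $\langle\omega^{1/2},(\omega')^{1/2}\rangle\ge c$. Choose
$\delta$ in (\ref{ui}) for $\epsilon=c^2/4$.

Let $p\in Q$ be a nonzero projection, and choose a faithful normal state
$\nu$ on $Q$ with $\nu(1-p)<c^2/4$. We claim that $\|E(p)\|\ge\delta$.
Conjugating $p$ and $\nu$ by a unitary of $M$, we may suppose that
$\omega'=\nu|_M$ is as above. Let $V$ be the isometry
$x(\omega')^{1/2}\mapsto x\nu^{1/2}$, and let $\rho\in S(\omega)$ be the
vector state of $V\omega^{1/2}$. Then
$$c\le\langle V\omega^{1/2},\nu^{1/2}\rangle
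\le\rho(p)^{1/2}+\nu(1-p)^{1/2}.$$
Hence $\rho(p)\ge c^2/4$, and so $\omega(E(p))\ge\delta$, as claimed.

By the spectral theorem, $\|E(a)\|\ge\delta\|a\|$ for all $a\in Q_+$.
Applying this to $(E(a)+t)^{-1/2}a(E(a)+t)^{-1/2}$ and letting
$t\downarrow0$, we obtain $E(a)\ge\delta a$.
\end{proof}

\section{The injective envelope}

We now construct the other module map mentioned in the introduction.

\begin{lemma} \label{ker}
Let $M$ be a von Neumann subalgebra of $Q$ with $M_*$ separable, and
suppose that $\PN$ fails. Then there is a u.c.p.\ map $\Phi:Q\to B(H)$,
with $H\neq0$, which restricts to a normal representation of $M$, and
such that every nonzero projection of $Q$ majorizes a nonzero projection
in ${\rm Ker}\,\Phi$.
\end{lemma}

\begin{proof}
There is a singular state $\rho$ on $Q$ which is normal on $M$. Let
$(\pi,\xi)$ be its GNS representation, let $H$ be the closure of
$\pi(M)\xi$, and let $\Phi$ be the compression of $\pi$ to $H$. On $M$
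this is the GNS representation of a normal state, so it is normal and $H$
is separable. Let $\psi$ be a faithful normal state on $B(H)$. Since
$\pi$ is a singular representation, $\psi\circ\Phi$ is a singular state.
By \cite[III.3.8]{Tak}, every nonzero projection of $Q$ majorizes a
nonzero projection $e$ with $\psi(\Phi(e))=0$, and then $\Phi(e)=0$.
\end{proof}

\begin{theorem} \label{noess}
Let $M$ be a von Neumann algebra with separable predual. If a von Neumann
algebra $Q$ is an essential extension of $M$, then $Q=M$.
\end{theorem}

\begin{proof}
By Lemma \ref{ess} (2), $M$ is a von Neumann subalgebra of $Q$. Suppose
that $\PN$ fails, and take $\Phi$ as in Lemma \ref{ker}. The kernel of
$\Phi|_M$ is $M(1-z)$ for a nonzero central projection $z$. The
restriction of $\Phi$ to $Qz$ is completely isometric on $Mz$, but it
annihilates a nonzero projection. This contradicts Lemma \ref{ess} (1).

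Thus $\PN$ holds, and Theorem \ref{expect} gives a conditional
expectation $E:Q\to M$. It is completely isometric on $M$, hence 1-1 on
$Q$. Since $E(a-E(a))=0$, we have $a=E(a)\in M$ for all $a\in Q$.
\end{proof}

\begin{theorem} \label{main}
Let $M$ be a von Neumann algebra with separable predual. There is a
largest central projection $q\in M$ for which $Mq$ is injective. We have
$$I(M)=Mq\,\oplus\,I(M(1-q)),$$
and the second summand has no normal states. In particular:
\begin{itemize}
\item[(1)] $I(M)$ is a von Neumann algebra if and only if $M$ is
injective.
\item[(2)] If $M$ is a noninjective factor, then $I(M)$ is a monotone
complete factor with no normal states.
\end{itemize}
\end{theorem}

\begin{proof}
Write $B=I(M)$. The left kernel of a normal state $\rho$ on $B$ is a left
ideal $B(1-e_\rho)$, for a projection $e_\rho$. Indeed by normality the
range projection of a positive $\rho$-null element is $\rho$-null. Hence
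the $\rho$-null projections are upward directed, and we take $1-e_\rho$
to be their supremum.

Let $q$ be the supremum of all the projections $e_\rho$ (or $0$ if there
are none). It is invariant under inner automorphisms, hence central. By
construction $B(1-q)$ has no normal states, and the normal states
separate the positive elements of $Bq$ from $0$. By Kadison's theorem
\cite{Kad}, a monotone complete $C^*$-algebra with the latter property is
a von Neumann algebra.

By Lemma \ref{ess} we have $q\in M$, and $Bq$ is an essential extension
of $Mq$. Theorem \ref{noess} now gives $Bq=Mq$, so that $Mq$ is
injective. Also $B(1-q)$ is an injective essential extension of $M(1-q)$,
and so equals $I(M(1-q))$. If $z\in M$ is any central projection with
$Mz$ injective, then $Bz=I(Mz)=Mz$ is a von Neumann algebra, whence
$z\le q$. Items (1) and (2) follow, using Lemma \ref{ess} (3) for the
factoriality.
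\end{proof}

This has a consequence for $C^*$-algebras which need not be norm
separable. We recall that the {\em regular monotone completion}
$\overline A$ is the monotone closure of $A$ in $I(A)$ \cite{Ham2}.

\begin{corollary} \label{cstar}
Let $A$ be a unital $C^*$-algebra. Then $I(A)$ is a von Neumann algebra
with separable predual if and only if $\overline A$ is an injective von
Neumann algebra with separable predual. In this case
$I(A)=\overline A$.
\end{corollary}

\begin{proof}
If $\overline A$ is injective then it equals $I(A)$. Conversely, if
$I(A)$ is a von Neumann algebra with separable predual, then its monotone
closed $C^*$-subalgebra $\overline A$ is a von Neumann subalgebra
\cite{Kad}. As $I(A)$ is an essential extension of $\overline A$, Theorem
\ref{noess} applies.
\end{proof}

Following R{\o}rdam \cite{Ror}, an inclusion $M\subset Q$ is {\em
$C^*$-irreducible} if all the intermediate $C^*$-algebras are simple. He
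shows that this holds if and only if for each nonzero $a\in Q_+$ there
are $x_1,\dots,x_n\in M$ with $\sum x_i^*ax_i\ge1$. For II$_1$ factors he
deduces from the results of Pop and Popa that it means irreducibility and
finite index.

\begin{corollary} \label{irr}
Let $M$ be a von Neumann subalgebra of $Q$ with $M_*$ separable. If
$M\subset Q$ is $C^*$-irreducible, then there is a normal conditional
expectation onto $M$. If $M$ is a factor of type {\rm III}$_\lambda$,
$0<\lambda\le1$, then $M\subset Q$ is $C^*$-irreducible if and only if it
has finite index and $M'\cap Q=\Co1$.
\end{corollary}

\begin{proof}
Suppose that the inclusion is $C^*$-irreducible. By the criterion above,
a u.c.p.\ $M$-bimodule map cannot annihilate a nonzero projection. So
$\PN$ holds by Lemma \ref{ker}, and Theorem \ref{expect} and Corollary
\ref{index} apply. The criterion also shows that $M'\cap Q$ has no
nontrivial projections.

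Conversely, let $M$ be a type III factor with $M'\cap Q=\Co 1$, and let
$E$ be an expectation of finite index. Given a nonzero $a\in Q_+$, choose
$x\in M$ with $E(x^*ax)=1$. By the relative Dixmier property for
inclusions of finite index \cite{Popa}, convex combinations of conjugates
of $x^*ax$ by unitaries of $M$ converge in norm to a scalar. Applying $E$
shows that this scalar is $1$, and the criterion follows.
\end{proof}

We finish with two examples. The first shows that one cannot conclude
finite index in Theorem \ref{expect} in general.

\begin{example}
Let $Q$ be a factor of type III$_\lambda$, $0<\lambda<1$, with separable
predual. Let $\varphi$ be a faithful normal state whose modular group has
period $2\pi/|\log\lambda|$. Its centralizer $M$ is a II$_1$ factor
\cite{Con}. The index is infinite, since $M$ is finite and $Q$ is not. We
check that $\PN$ holds.

Let $P_k$, for $k\in\Z$, be the Fourier projections of the modular
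action, indexed so that $\varphi(xx^*)=\lambda^k\varphi(x^*x)$ for
$x\in P_k(Q)$. Let $\rho$ be a state of $Q$ which is normal on $M$. For
such $x$ we have $x^*x\in M$ and $|\rho(x)|^2\le\rho(x^*x)$, so each
$\rho\circ P_k$ is normal.

Let $V_n$ be the de la Vall\'ee Poussin mean, a finite combination of the
$P_k$. If $\|a\|\le1$ then $r=a-V_n(a)$ satisfies $\|r\|\le4$, and
$P_k(r)=0$ for $|k|\le n$. Let $p\in M$ be the join of the left supports
of $P_k(r)$ and the right supports of $P_{-k}(r)$, for $k>n$. By polar
decomposition each of these supports has trace at most $\lambda^k$, so
$\varphi(p)\le2\lambda^n/(1-\lambda)$. All the Fourier coefficients of
$(1-p)r(1-p)$ vanish, and therefore $|\rho(r)|\le8\rho(p)^{1/2}$. This
tends to $0$ uniformly in $a$, because $\rho|_M$ is normal. Thus $\rho$
is the norm limit of the normal functionals $\rho\circ V_n$.
\end{example}

\begin{example} \label{big}
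Theorem \ref{noess} is false without separability. Let $M_0=B(\ell^2)$,
embedded diagonally in $Q_0=M_0\oplus M_0$. We build increasing
inclusions $M_\alpha\subset Q_\alpha$ of $\sigma$-finite algebras, for
ordinals $\alpha\le\mathfrak c=2^{\aleph_0}$, with compatible faithful
normal expectations $Q_\beta\to Q_\alpha$ carrying $M_\beta$ onto
$M_\alpha$. At limit ordinals we take the inductive limit with respect to
these expectations.

At stage $\alpha$ we are given a selfadjoint $a\in Q_\alpha$ which is not
positive. Choose a faithful normal state $\nu$ on $Q_\alpha$ with
$\nu(a)<0$, and form the free product
$$Q_{\alpha+1}=(Q_\alpha,\nu)*(L(\mathbb F_\infty),\tau).$$
Let $M_{\alpha+1}$ be generated by $M_\alpha$ and the free generators
$u_i$. The canonical expectation onto $Q_\alpha$ carries $M_{\alpha+1}$
onto $M_\alpha$, as one sees on reduced words. The elements $u_i^*au_i$
are free, so Voiculescu's inequality \cite{Voi} gives
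$$\Big\|\frac1n\sum_{i=1}^nu_i^*au_i-\nu(a)1\Big\|
\le\frac{6\|a\|}{\sqrt n}.$$

Put $Q=Q_{\mathfrak c}$ and $M=M_{\mathfrak c}$. Each $Q_\alpha$ has
cardinality $\mathfrak c$. Since $\mathfrak c$ has uncountable cofinality
and $Q$ is $\sigma$-finite, $Q$ is the union of the $Q_\alpha$ with
$\alpha<\mathfrak c$. So we may arrange that every nonpositive
selfadjoint $a\in Q$ is treated at some stage.

Let $\Theta:Q\to I(M)$ be any u.c.p.\ map fixing $M$. It is an
$M$-bimodule map, so the displayed estimate shows that $\Theta(a)\ge0$
implies $a\ge0$. The same holds for matrices, using isometries in $M_0$
with orthogonal ranges. Thus $\Theta$ is completely isometric. Any
u.c.p.\ map on $Q$ which is completely isometric on $M$ can be composed
with a u.c.p.\ map into $I(M)$ to give such a $\Theta$. Hence $Q$ is an
essential extension of $M$. Finally $Q\ne M$, since the expectation onto
$Q_0$ carries $M$ onto $M_0$.
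\end{example}

\vspace{3 mm}

{\bf Remark.} Example \ref{big} does not produce an injective $Q$. We do
not know whether Theorem \ref{main} (1) remains true without
separability, nor whether Corollary \ref{index} holds in type III$_0$.

\end{document}
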